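\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{algorithm,algorithmic}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}

\begin{document}
\title{A Short Analysis of the Packing-Based Algorithm for the $k$-Set Cover Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Analysis of the Packing-Based Algorithm for $k$-Set Cover}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of F\"urer and Yu that their packing-based algorithm approximates $k$-Set Cover within $H_k-0.6402+\Theta(\frac1k)$. The original proof analyzes Restricted $k$-Set Packing by redistributing tokens, separately for $k=4$ and $k\ge5$, and then solves a factor-revealing linear program. We replace the first part by one induction for all $k\ge4$, and the second by adding up the phases in pairs. The new proof also gives more. For odd $k$, the bound holds with no error term. For $k=4$, the ratio $1.5208$, previously stated to be tight, drops to $\frac32+\epsilon$ when larger local improvements are allowed.
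\end{abstract}

\section{Introduction}

An instance of $k$-Set Cover consists of a finite universe $U$ and a collection $\cS$ of sets of at most $k$ elements whose union is $U$. The goal is to cover $U$ with as few of these sets as possible. As usual, $\cS$ is taken to be closed under subsets, so covers may be assumed to be partitions. An \emph{$i$-set} is a set with $i$ elements, and $H_k=1+\frac12+\dots+\frac1k$.

The greedy algorithm has ratio $H_k$ \cite{johnson}, and by a hardness result of Trevisan \cite{trevisan} one cannot expect to save more than $O(\ln\ln k)$. A series of papers obtained ratios $H_k-c$. Goldschmidt et al.\ \cite{gold} reached $c=\frac16$, Halld\'orsson \cite{hall} reached $\frac13$, and Duh and F\"urer \cite{df} reached $\frac12$ by semi-local optimization. Levin \cite{levin} and Athanassopoulos et al.\ \cite{ack} brought in the set packing heuristic of Hurkens and Schrijver \cite{hs}, and obtained $0.5026$ and, for large $k$, $0.5902$.

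F\"urer and Yu \cite{fy} raised the constant for large $k$ to $0.6402$. Their algorithm, PRPSLI, uses \emph{Restricted $k$-Set Packing}, a local search that rejects every move which would force more 1-sets into the cover. Their analysis of this local search takes seventeen propositions and two token redistribution schemes. It is followed by an explicit dual solution of a linear program. We know of no later proof of their theorem; see \cite{gll} for a more recent account of the problem. Stronger packing algorithms have since been found \cite{cygan,fy2,hm}, but they are not part of PRPSLI and we do not use them.

In this paper, we reprove the theorem for the same algorithm. Two observations shorten the proof. First, an unwanted 1-set can be repaired by giving up one more set of the packing. With this, the inductive argument for ordinary set packing carries over to the restricted problem, for all $k\ge4$ at once. Second, two consecutive phases can be bounded together by one inequality, so no linear program is needed. The only results imported for the upper bound are those of \cite{df} and \cite{hs}, on which \cite{fy} also relies.

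Several ingredients have earlier sources. Our induction performs all one-for-one swaps and then lifts an improvement back to the original packing. This scheme goes back to Hurkens and Schrijver \cite{hs}; see also Cygan \cite{cygan} and Cygan and Kociumaka \cite{ck}. The forest in Section 3.1 is a variant of the blocking forest of \cite{fy}, and Lemma~\ref{lem:sim} is from \cite{fy}, with a new proof. Repairing 1-sets along alternating paths is in the spirit of \cite{hall,df}, and forbidding parts of size one is a degree condition of the kind studied by Lov\'asz \cite{lovasz}. The sum in Section 4 is essentially the objective function of the linear programs in \cite{ack,fy,ly}. Levin and Yovel \cite{ly} obtain ratios $\frac32+\epsilon$ and better for $k=4$ when every pair of elements is a set, a case in which the restriction is not needed.

Section 2 recalls the algorithm and states the results. Section 3 treats Restricted $k$-Set Packing, and Section 4 derives the ratio of PRPSLI. The Appendix contains the proof of Lemma~\ref{lem:sim} and the tight examples.

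\section{Algorithm Description and the Main Theorem}

For $Y\subseteq U$, let $\sigma(Y)$ be the least number of 1-sets in a partition of $Y$ into sets of $\cS$. Every set with at least two elements splits into 2-sets and 3-sets, so $\sigma(Y)$ is unchanged if only sets of size at most 3 are allowed. The following lemma is proved in Appendix Section 5.

\begin{lemma}\label{lem:sim}
Among the partitions of $Y$ into the fewest sets of $\cS$, there is one with exactly $\sigma(Y)$ 1-sets.
\end{lemma}

We next recall the two subroutines. The \emph{semi-local $(2,1)$-improvement} algorithm for 3-Set Cover starts with a maximal packing of 3-sets and covers the other elements by a maximum matching and 1-sets. It deletes at most one 3-set and inserts at most two, recomputing the matching, as long as this makes the cover smaller, or keeps its size and reduces the number of 1-sets.

\begin{theorem}[{\cite[Lemmas 2.2 and 2.3]{df}}]\label{thm:df}
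On an instance of 3-Set Cover, let the semi-local $(2,1)$-improvement algorithm return $a_j$ $j$-sets, and let an optimal partition have $b_j$ $j$-sets. Then $a_1\le b_1$ and $a_1+a_2\le b_1+b_2+b_3$.
\end{theorem}

By Lemma~\ref{lem:sim}, applied to the sets of size at most 3, this algorithm uses exactly $\sigma(Y)$ 1-sets on $Y$. Thus it computes $\sigma$.

The \emph{$k$-Set Packing} heuristic with parameter $s$ maintains a packing of $k$-sets. While possible, it replaces $p$ of them by $p+1$, where $0\le p\le s$.

\begin{theorem}[\cite{hs}]\label{thm:hs}
Let $k\ge3$, let $\cA$ be the output of this heuristic, and let $\cB$ be any packing of $k$-sets. If $s\ge1$, then $|\cA|\ge\frac2{k+1}|\cB|$. For every $\epsilon>0$, a parameter $s=O(\log_k\frac1\epsilon)$ guarantees $|\cA|\ge(\frac2k-\epsilon)|\cB|$.
\end{theorem}

\emph{Restricted $k$-Set Packing} starts from the empty packing and makes the same moves, but only those that do not increase $\sigma$ of the set of uncovered elements. Algorithm 1 combines the three procedures.

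\begin{algorithm}
\caption{The algorithm PRPSLI of \cite{fy}}
\begin{algorithmic}
\FOR{$i\leftarrow k$ down to $7$}
\STATE \textbf{Phase $i$.} Run $i$-Set Packing with parameter $s_i$ on the uncovered elements.
\ENDFOR
\FOR{$i\leftarrow\min(k,6)$ down to $4$}
\STATE \textbf{Phase $i$.} Run Restricted $i$-Set Packing with parameter $s_i$ on the uncovered elements.
\ENDFOR
\STATE \textbf{Phase 3.} Cover the rest by the semi-local $(2,1)$-improvement algorithm.
\end{algorithmic}
\end{algorithm}

Given $\epsilon>0$, the parameters are those of \cite{fy}: $s_i=\lceil\frac2{i\epsilon}\rceil$ for $i=5,6$, and otherwise $s_i$ comes from Theorem~\ref{thm:hs}. The constant in the latter choice is left open in \cite{fy}. We take it large enough that $s_i\ge1$ for all $i$ and $s_4\ge4$; the analysis of Phase 4 in \cite{fy} also uses improvements of this size. Define
\[
\rho_k=\frac43+\frac25+\frac27+\dots+\frac2k\quad(k\ge3\text{ odd}),\qquad
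\rho_k=\rho_{k-1}+\frac2k-\frac1{k-1}\quad(k\ge4\text{ even}).
\]

\begin{theorem}[Main]\label{thm:main}
For every $\epsilon>0$, the approximation ratio of PRPSLI is at most
\begin{itemize}
\item $\rho_k=2H_k-H_{\frac{k-1}2}-\frac43$ for odd $k\ge3$;
\item $\rho_k+\epsilon=2H_k-H_{\frac k2}+\frac2k-\frac1{k-1}-\frac43+\epsilon$ for even $k\ge6$;
\item $\frac{73}{48}$ for $k=4$, and $\rho_4+\epsilon=\frac32+\epsilon$ if $s_4$ is large enough in terms of $\epsilon$.
\end{itemize}
For every $k\ge3$ and every choice of the $s_i$, there is a run of PRPSLI with ratio $\rho_k$.
\end{theorem}

\begin{remark}
We have $\rho_3=\frac43$, $\rho_5=\frac{26}{15}\approx1.7333$ and $\frac{73}{48}=\frac7{16}+\frac1{12}+1\approx1.5208$. So Theorem~\ref{thm:main} contains every bound in the main theorem of \cite{fy}. As $k$ grows, $\rho_k=H_k+\ln2-\frac43+\Theta(\frac1k)$, where $\frac43-\ln2\approx0.6402$.
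\end{remark}

The main step is the following theorem. For fixed $k\ge4$ and for $t\ge0$, put
\[
\ell_t=4+4^2+\dots+4^t,\qquad g_t=\frac1{1+(k-1)+\dots+(k-1)^t},
\]
so that $\ell_0=0$ and $g_0=1$.

\begin{theorem}[Restricted $k$-Set Packing]\label{thm:pack}
Let $k\ge4$, and let $\cA$ be the output of Restricted $k$-Set Packing with parameter $s$ on $Y\subseteq U$. Let $\cO$ be a partition of $Y$ into sets of $\cS$ with $\sigma(Y)$ 1-sets, and let $\cB$ be the collection of its $k$-sets.
\begin{enumerate}
\item[(a)] If $s\ge1$, then $|\cA|\ge\frac2{k+1}|\cB|$.
\item[(b)] If $s\ge\ell_t$, then $k|\cA|\ge(2-g_t)|\cB|$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=4$, part (b) gives the packing ratio $\frac7{16}$ when $s\ge4$, the ratio $\frac{25}{52}$ when $s\ge20$, and $\frac12$ in the limit. Hence the claim in \cite{fy} that $\frac7{16}$ and $1.5208$ are tight for every $s$ is incorrect. The example given there only considers unblocking a chain of sets at its end, but a chain can also be unblocked at an intermediate set.
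\end{remark}

\section{The Restricted $k$-Set Packing Algorithm}

Throughout this section $k\ge4$. We first restate the problem without reference to $\cS$. A \emph{configuration} $(\cQ,\cA,\cO,\cB)$ consists of two partitions $\cQ$ and $\cO$ of a finite set $X$, neither containing a 1-set, and collections $\cA\subseteq\cQ$ and $\cB\subseteq\cO$ of $k$-sets. We call the sets of $\cO$ \emph{nodes}.

Every $Z\subseteq X$ defines a \emph{mixed partition} of $X$. Its parts are the nonempty sets $O\cap Z$ with $O\in\cO$ and the nonempty sets $Q\setminus Z$ with $Q\in\cQ$. We call $Z$ \emph{admissible} if its mixed partition has no 1-set. An \emph{improvement of size $p$} is an admissible set that meets exactly $p$ sets of $\cA$ and contains more than $p$ sets of $\cB$. A configuration is \emph{$s$-stable} if it has no improvement of size at most $s$.

In the setting of Theorem~\ref{thm:pack}, the restriction lets us extend $\cA$ to a partition $\cQ$ of $Y$ into sets of $\cS$ with $\sigma(Y)$ 1-sets. Match the 1-sets of $\cQ$ with those of $\cO$, and add one new dummy element to both sets of each matched pair. The result is a configuration.

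This configuration is $s$-stable. Indeed, given an improvement of size $p\le s$, replace the $p$ sets of $\cA$ that it meets by $p+1$ sets of $\cB$ that it contains. The new packing consists of parts of the mixed partition. With the dummies deleted, the other parts partition the uncovered elements into sets of $\cS$, and at most $\sigma(Y)$ of them are 1-sets. The algorithm would have accepted this move.

It therefore suffices to prove (a) and (b) for $s$-stable configurations.

\subsection{Blocking}

Let $R=X\setminus\bigcup\cA$, and fix a maximal admissible subset $Z$ of $R$. It exists because $\emptyset$ is admissible. The nonempty sets $Q\setminus Z$ with $Q\in\cQ\setminus\cA$ are called \emph{remnants}. They partition $R\setminus Z$, and each has at least two elements.

Let $\cF$ be the multigraph on the nodes whose edges are the remnants of size 2; such a remnant joins the nodes containing its two elements. The elements of larger remnants are called \emph{loose}. A node that meets $Z$ is a \emph{root}. A \emph{terminal} is a root or a loose element, and a loose element is located at the node containing it.

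\begin{proposition}\label{prop:forest}
$\cF$ is a forest. Each of its trees has at most two terminals, and a root is the only terminal of its tree.
\end{proposition}

\begin{proof}
Suppose a nonempty set $E\subseteq R\setminus Z$ leaves no remnant with exactly one element, and meets no non-root in exactly one element. Then $Z\cup E$ is admissible, contrary to the maximality of $Z$. Each of the following situations yields such a set $E$.
\begin{enumerate}
\item[(i)] $\cF$ has a cycle, possibly a loop or two parallel edges. Take the union of its edges.
\item[(ii)] A tree has two terminals that are not both elements of one remnant of size 3. Take the edges of the path between them, together with whichever of the two terminals are loose elements.
\item[(iii)] A tree holds all elements of a remnant of size 3. Take this remnant and the edges of the smallest subtree that holds its elements.
\end{enumerate}
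By (i), $\cF$ is a forest. By (ii), a root shares its tree with no other terminal. Also by (ii), three terminals in one tree would form a remnant, which (iii) excludes. \qed
\end{proof}

Give a node $O$ the \emph{weight} $w(O)=|O\setminus Z|$ if it is a root, and $w(O)=|O|-2$ otherwise. All weights are nonnegative.

\begin{proposition}\label{prop:weight}
$k|\cA|\ge\sum_{O\in\cO}w(O)$.
\end{proposition}

\begin{proof}
In a tree with $n$ nodes, the elements of $R\setminus Z$ are the $2(n-1)$ elements of the edges and the loose elements. There are no loose elements if the tree has a root, and at most two otherwise. So $|R\setminus Z|$ is at most twice the number of non-roots. Now use $k|\cA|=\sum_{O\in\cO}|O\setminus Z|-|R\setminus Z|$. \qed
\end{proof}

\begin{proposition}\label{prop:route}
If $B\in\cB$ has weight 1, there is a set $W$, made up of edges of $\cF$ and exactly one element of $\bigcup\cA$, such that $B\subseteq Z\cup W$ and no node meets $Z\cup W$ in exactly one element.
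\end{proposition}

\begin{proof}
Since $k-2\ge2$, the node $B$ is a root and $B\setminus Z$ is a single element $x$. If $x\in\bigcup\cA$, take $W=\{x\}$. Otherwise $x$ lies in an edge, because the tree of $B$ has no other terminal. Follow this edge and continue to a leaf $L\ne B$. The node $L$ is not a root and has no loose element, so it has only one element in $R$. As $|L|\ge2$, it contains some $d\in\bigcup\cA$. Let $W$ consist of $d$ and the edges of the path. \qed
\end{proof}

\subsection{Analysis of the Restricted $k$-Set Packing Algorithm, $k\ge4$}

\begin{proof}[Theorem~\ref{thm:pack}]
We prove (b) for all configurations by induction on $t$, and obtain (a) on the way. By $0$-stability, $Z$ contains no set of $\cB$. So every set of $\cB$ has weight at least 1, and Proposition~\ref{prop:weight} gives (b) for $t=0$.

Now let $s\ge1$. Let $B_1,\dots,B_m$ be the sets of $\cB$ of weight 1, let $\cB'$ consist of those of weight 2, and let $r$ be the number of the others. By Proposition~\ref{prop:weight},
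\begin{equation}\label{eq:count}
k|\cA|\ge2|\cB|-(m-r).
\end{equation}
Let $W_j$ be the set given by Proposition~\ref{prop:route} for $B_j$, and let $A_j$ be the set of $\cA$ that it meets. The sets $A_1,\dots,A_m$ are distinct. For if $A_j=A_h$ with $j\ne h$, then $Z\cup W_j\cup W_h$ leaves at least $k-2\ge2$ elements of $A_j$, and so is an improvement of size 1. Hence $m\le|\cA|$, and (\ref{eq:count}) gives (a).

We now swap every $A_j$ for $B_j$. The set $Z_1=Z\cup W_1\cup\dots\cup W_m$ is admissible. Let $\cQ'$ be its mixed partition, and let $\cA'=\cA\setminus\{A_1,\dots,A_m\}$.

\begin{proposition}\label{prop:lift}
If $t\ge1$ and $(\cQ,\cA,\cO,\cB)$ is $\ell_t$-stable, then $(\cQ',\cA',\cO,\cB')$ is $\ell_{t-1}$-stable.
\end{proposition}

We prove this below. Put $g=g_{t-1}$. The induction hypothesis gives
\[
k(|\cA|-m)\ge(2-g)(|\cB|-m-r).
\]
With $\lambda=k-2+g\ge2-g$, this implies
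\[
k|\cA|\ge(2-g)|\cB|+\lambda(m-r).
\]
Adding $\lambda$ times (\ref{eq:count}) and dividing by $\lambda+1$, we get $k|\cA|\ge\bigl(2-\frac g{k-1+g}\bigr)|\cB|$. Since $\frac g{k-1+g}=g_t$, this is (b). \qed
\end{proof}

\begin{proof}[Proposition~\ref{prop:lift}]
Suppose the new configuration has an improvement $Z'$ of size $p\le\ell_{t-1}$. Let $\cC$ be a collection of $p+1$ sets of $\cB'$ contained in $Z'$.

The set $Z^*=Z_1\cup Z'$ is admissible in the original configuration. Indeed, no node meets $Z_1$ or $Z'$ in exactly one element, and $Q\setminus Z^*=(Q\setminus Z_1)\setminus Z'$, where $Q\setminus Z_1$ is empty or a part of $\cQ'$. However, $Z^*$ meets all the $A_j$. We look for an improvement $T\subseteq Z^*$ that meets only a few of them.

We start with $T=Z$ and enlarge it. To \emph{insert} an element $x\in Z^*\setminus T$ means to add $x$ to $T$ and, if $x\in A_j$ for some $j$, to add $W_j$ as well. Thus $W_j\subseteq T$ whenever $T$ meets $A_j$. We track two quantities, both initially 0:
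\begin{align*}
\varphi&=\#\{O\in\cO:|O\cap T|=1\},\\
\psi&=\#\{Q\in\cQ:|Q\setminus T|=1\}+\#\{A\in\cA:A\cap T\ne\emptyset\}.
\end{align*}
Inserting $x$ has the following effects.
\begin{itemize}
\item The only node that can newly count in $\varphi$ is the node of $x$, by Proposition~\ref{prop:route}.
\item The value of $\psi$ rises by at most 1. The edges in $W_j$ are added whole, so only the set $Q\in\cQ$ containing $x$ can contribute more than before. It cannot enter both terms of $\psi$ at once, because a set of $\cA$ met for the first time keeps at least $k-2\ge2$ elements.
\end{itemize}

\textbf{Step 1.} Insert the missing elements of the sets in $\cC$. A set of $\cB'$ has at most four elements outside $Z$: either it is a root and has two, or it is not a root and $k=4$. After this step, $\varphi=0$ and $\psi\le4(p+1)$.

\textbf{Step 2.} While $T$ is not admissible, make one of the following two repairs. Both are possible because $T\subseteq Z^*$ and $Z^*$ is admissible.
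\begin{itemize}
\item If a node meets $T$ in exactly one element, it has another element in $Z^*$. Insert that element. Then $\varphi$ falls, and $\psi$ rises by at most 1.
\item If $Q\setminus T=\{x\}$ for some $Q\in\cQ$, then $x\in Z^*$. Insert $x$. As $T$ already meets $Q$, nothing else is added. Then $\psi$ falls, and $\varphi$ rises by at most 1.
\end{itemize}

The sum $\varphi+\psi$ never increases in Step 2, and $T$ grows. So we end with an admissible set $T$ that meets at most $4(p+1)\le\ell_t$ sets of $\cA$. Say it meets $q$ of the sets $A_j$. Then it meets at most $p+q$ sets of $\cA$, while it contains the $q$ corresponding sets $B_j$ and the $p+1$ sets of $\cC$. Thus $T$ is an improvement of size at most $\ell_t$, a contradiction. \qed
\end{proof}

\section{Analysis of the Algorithm PRPSLI}

We now prove the upper bounds in Theorem~\ref{thm:main}. Let $N$ be the size of an optimal cover. For $3\le i\le k$, let $U_i$ be the set of elements uncovered at the start of Phase $i$, and let $\cO_i$ be the partition of $U_i$ given by Lemma~\ref{lem:sim}. Then $|\cO_i|\le N$.

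The value $\sigma(U_i)$ is the same for all $i\le6$. A restricted phase does not increase it, and $\sigma(U_i)\le\sigma(U_{i-1})$ because Phase $i\ge4$ chooses no 1-sets. Write this common value as $\tau N$. Put $\tau_i=\tau$ for $i\le6$ and $\tau_i=0$ for $i\ge7$.

The partition $\cO_i$ has no set $S$ of size $j>i$, since Phase $j$ could have added $S$ to its final packing. This is clear for $j\ge7$. For $j\le6$ the addition is allowed, because $\cO_i\setminus\{S\}$ and the sets chosen in Phases $j-1,\dots,i+1$ partition $U_{j-1}\setminus S$ with $\tau N$ 1-sets.

Let $|U_i|=u_iN$, and let $\cO_i$ have $\beta_iN$ $i$-sets, so that $\beta_i\le1$. Counting elements gives
\begin{equation}\label{eq:size}
u_i\le i-1+\beta_i-(i-2)\tau_i.
\end{equation}
For $i\ge4$, Phase $i$ chooses $(u_i-u_{i-1})N/i$ sets. By Theorems~\ref{thm:hs} and~\ref{thm:pack}(a),
\begin{equation}\label{eq:drop}
u_{i-1}\le u_i-\frac{2i}{i+1}\beta_i.
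\end{equation}
Since $\cO_3$ is an optimal 3-set cover of $U_3$, Theorem~\ref{thm:df} bounds the number of sets chosen in Phase 3 by
\[
a_1+a_2+a_3=\frac{(a_1+2a_2+3a_3)+(a_1+a_2)+a_1}3\le\frac{u_3+1+\tau}3\,N.
\]
Summing over the phases, the ratio of the algorithm is at most
\begin{equation}\label{eq:total}
\frac{1+\tau}3+\sum_{i=3}^{k-1}\frac{u_i}{i(i+1)}+\frac{u_k}k.
\end{equation}

We bound the terms of this sum in pairs. For even $i$ with $4\le i<k$, (\ref{eq:drop}) and (\ref{eq:size}) give
\begin{equation}\label{eq:pair}
\frac{u_{i-1}}{(i-1)i}+\frac{u_i}{i(i+1)}\le\frac{2(u_i-\beta_i)}{i^2-1}\le\frac2{i+1}-\frac{2(i-2)}{i^2-1}\tau_i.
\end{equation}
If $k$ is odd, one term is left, and (\ref{eq:size}) gives
\begin{equation}\label{eq:odd}
\frac{u_k}k\le1-\frac{k-2}k\tau_k.
\end{equation}
If $k$ is even, two terms are left. Suppose Phase $k$ guarantees $u_{k-1}\le u_k-(2-\delta)\beta_k$ for some $\delta\ge0$. Then (\ref{eq:size}) and $\beta_k\le1$ give
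\begin{equation}\label{eq:even}
\frac{u_{k-1}}{(k-1)k}+\frac{u_k}k\le\frac{u_k}{k-1}-\frac{(2-\delta)\beta_k}{k(k-1)}
\le1+\frac{k-2+\delta}{k(k-1)}-\frac{k-2}{k-1}\tau_k.
\end{equation}

The negative terms absorb the term $\frac\tau3$ in (\ref{eq:total}). For $k\le6$, the one in (\ref{eq:odd}) or (\ref{eq:even}) suffices. For $k\ge7$, use (\ref{eq:pair}) with $i=4$ and $i=6$, as $\frac4{15}+\frac8{35}>\frac13$. Since $\frac{k-2}{k(k-1)}=\frac2k-\frac1{k-1}$, the ratio is at most
\[
\rho_k\quad\text{for odd }k,\qquad\qquad\rho_k+\frac\delta{k(k-1)}\quad\text{for even }k.
\]
It remains to bound $\delta$.
\begin{itemize}
\item \textbf{$k\ge8$.} Theorem~\ref{thm:hs} gives $\delta=k\epsilon$, so the error is $\frac\epsilon{k-1}\le\epsilon$.
\item \textbf{$k=6$.} Take the largest $t$ with $\ell_t\le s_6$. Theorem~\ref{thm:pack}(b) gives $\delta=g_t$. We have $\frac1{3\epsilon}\le s_6<\ell_{t+1}=4(1+4+\dots+4^t)\le4/g_t$. So the error is $\frac{g_t}{30}<\frac{12\epsilon}{30}<\epsilon$.
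\item \textbf{$k=4$.} If $s_4\ge\ell_t$, Theorem~\ref{thm:pack}(b) gives the ratio $\frac32+\frac{g_t}{12}$. For $t=1$ we have $\ell_1=4$ and $g_1=\frac14$, and the ratio is $\frac{73}{48}$. It tends to $\frac32$ as $t$ grows.
\end{itemize}
Together with the examples in Appendix Section 6, this proves Theorem~\ref{thm:main}. \qed

\section*{Appendix}

\section{Proof of Lemma~\ref{lem:sim}}

Fix a partition $\cP$ of $Y$ with $\sigma(Y)$ 1-sets. Call a set \emph{good} if it has at least two elements and lies inside a part of $\cP$. Among the partitions of $Y$ into the fewest sets, choose $\cO$ with the most good sets. We show that every 1-set of $\cO$ belongs to $\cP$.

Suppose $\{x\}\in\cO$, but the part $P\in\cP$ containing $x$ has another element $y$. Let $y\in O\in\cO$. If $O\subseteq P$, we can merge $O$ with $\{x\}$ and obtain fewer sets. Otherwise $O$ is not good and $|O|\ge2$. Replacing $\{x\}$ and $O$ by $\{x,y\}$ and $O\setminus\{y\}$ then keeps the number of sets and increases the number of good sets. Both cases contradict the choice of $\cO$. \qed

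\section{Tight Example of PRPSLI}

As in \cite{fy}, we stack bad instances for the individual phases. Let $U$ be the union of $N$ disjoint $k$-sets, called \emph{columns}. We split $U$ into layers of three kinds.
\begin{itemize}
\item A \emph{double $i$-layer} takes two elements from each column. Identify the columns with the edges of a simple $i$-regular graph of girth greater than $s_i$, and the two elements with the two ends of the edge. Each vertex gives the $i$-set of the ends incident with it. This layer has $2N/i$ sets.
\item A \emph{single $i$-layer} takes one element from each column and groups these elements into $N/i$ $i$-sets.
\item The \emph{pair layer} takes two elements from each column and makes them a 2-set.
\end{itemize}
Regular graphs of any degree and arbitrarily large girth exist \cite{es}. By taking disjoint copies of them, we can use the same $N$ for all layers. Every instance has the pair layer, and the other layers are as follows.
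\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & double layers & single layers\\
\hline
$k$ odd & $k,k-2,\dots,5$ (none if $k=3$) & $3$\\
$k=4$ & $4$ & none\\
$k\ge6$ even & $k$ and $k-3,k-5,\dots,5$ (only $k$ if $k=6$) & $k-1$ and $3$\\
\hline
\end{tabular}
\end{center}
Let $\cS$ consist of the columns, the sets of the layers, and all their subsets. The optimum is $N$, and the layers form a cover with $\rho_kN$ sets. We check that PRPSLI may return this cover.

In Phase $i\ge4$, let the algorithm choose the $i$-layer if there is one. The restriction allows its sets to be added one at a time, since the unused sets of the layers always cover the rest without 1-sets. If there is no double $i$-layer, each column has fewer than $i$ uncovered elements at the start of the phase, so no other $i$-set is available. If there is one, the only other available $i$-sets are the remainders of the columns. An improvement would then give $p+1$ edges spanned by $p\le s_i$ vertices, and hence a cycle of length at most $s_i$. There is no such cycle.

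For $k=4$, only the pair layer is left for Phase 3. For $k\ne4$, let Phase 3 start from the 3-layer, which is a maximal packing, completed by the pair layer. The remaining instance splits into components of nine elements, each formed by three column remainders and one set of the 3-layer. Each component is covered by four sets, none of them a 1-set. Covering a component with three sets requires inserting all three column remainders, whereas a move inserts at most two 3-sets. So the algorithm stops with $\rho_kN$ sets. \qed

\end{document}
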